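\documentclass[onecolumn,english]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kd}{\boldsymbol{\delta}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\SRF}{\mathrm{SRF}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Sharp Stability Bounds for Positive Streams of Pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the worst-case error of the standard convex program for recovering a positive stream of pulses. With $r$ spikes per cell, $L$ samples per pulse width and noise level $\delta$, the error for a smooth pulse has exact order $L^{2r-1}\delta$, one factor of $L$ above the minimax error. This holds for cells of any length for the Gaussian and Cauchy pulses, and exactly up to the critical density for low-pass pulses. We find the best asymptotic constant exactly for the Gaussian, and up to a power of $r$ for the Cauchy and Fej\'er pulses. The sharp exponents are obtained in every dimension.
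\end{abstract}

\section{Introduction}

A fluorescence microscope records a sum of shifted copies of its point spread function, with positive weights. We study the discrete form of this model considered by Bendory \cite{B}:
\begin{equation}\label{eq:model}
\y=\g*\x+\mathbf n,\qquad \g[k]=g(k/L),\quad k\in\Z^d,\qquad \x\ge0,\qquad\|\mathbf n\|_1\le\delta .
\end{equation}
Here $L=N\sigma$, where $1/N$ is the sampling interval and $\sigma$ is the width of the pulse. The signal $\x\in\ell_1(\Z^d)$ is estimated by a solution $\hat\x$ of
\begin{equation}\label{eq:cvx}
\min_{\tilde\x}\|\tilde\x\|_1\quad\text{subject to}\quad\|\y-\g*\tilde\x\|_1\le\delta,\quad\tilde\x\ge0 .
\end{equation}
We ask how large $\|\hat\x-\x\|_1$ can be on a fine grid, if every cell of length $\nu\sigma$ contains at most $r$ spikes.

For signed amplitudes, guarantees for convex programs require separated spikes \cite{CF,BDF}. Positivity removes this need. Through Chebyshev systems it yields exact recovery of finitely many spikes \cite{SRR} and stability of every feasible point \cite{ETTTT}. Support recovery for a single cluster is analyzed in \cite{DDP}.

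The closest results are those of Morgenshtern and Cand\`es \cite{MC} and Bendory \cite{B}. For an ideal low-pass filter with cutoff $f_c$ and at most $r$ spikes in each interval of length $1.87r/f_c$, the noise is amplified by at most $4\cdot17^rr^{2r}\SRF^{2r}$, where $\SRF$ is the super-resolution factor (\cite{MC}, as stated in \cite[Prop.~1]{M}). The converse in \cite{MC} has exponent $2r-1$. Morgenshtern \cite{M} extended the upper bound to a smoothed error on arbitrarily fine grids. He raised the questions of the best constant, of lowering $1.87$ towards the necessary value $1$, and of the trade-off between the two. For general pulses and $d=1$, the main theorem of \cite{B} states a bound $C^rL^{2r}\delta$ for some unspecified $\nu$.

This work replaces that bound by the sharp one. We find the exact power of $L$, the range of $\nu$ and, for the standard pulses, the constant. The main idea is that a periodic train of tight clusters is the worst signal, or nearly so. We make this precise by converting a periodic dual certificate into a certificate for an arbitrary support.

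Sequences are written in boldface, $\kd$ is the Kronecker delta, and $\h^\pm$ are the positive and negative parts of $\h$. We put $\hat g(\xi)=\int g(t)e^{-2\pi i\xi\cdot t}dt$. The space $\PW_B$ consists of the bounded continuous real functions with spectrum in $[-B,B]^d$. Distances in $\R^d$ are taken in the maximum norm. Constants $C>0$ may change from line to line.

Section \ref{sec:main} states the results and compares them with earlier work. Sections \ref{sec:order}--\ref{sec:dim} contain the proofs, and Section \ref{sec:concl} lists what remains open.

\section{Main Results}\label{sec:main}

\begin{defn}
A set in $\R^d$ is \emph{$(\nu,r)$-regular} if every open axis-parallel cube of side $\nu$ contains at most $r$ of its points. A sequence $\x$ is \emph{regular} if $\{k/L:\x[k]\ne0\}$ is $(\nu,r)$-regular.
\end{defn}

For $d=1$ this is the Rayleigh class $\mathcal R(\nu\sigma,r)$ of \cite{B}.

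\begin{defn}
A \emph{pulse} is a continuous even function with $g(0)>0$ and $0\le g(t)\le C(1+|t|)^{-d-1}$. It is \emph{smooth} if each of its derivatives exists and is $O((1+|t|)^{-d-1})$. Its \emph{cutoff} is
\[
\Omega=\sup\{B:\hat g\text{ has no zero in }[-B,B]^d\}\in(0,\infty].
\]
It is \emph{low-pass} if $\Omega<\infty$ and $\hat g=0$ outside $(-\Omega,\Omega)^d$.
\end{defn}

Every non-negative admissible kernel of \cite{B} is a pulse. The Gaussian $e^{-t^2/2}$ and the Cauchy pulse $1/(1+t^2)$ have $\Omega=\infty$. The Fej\'er pulse $(\sin\pi t/\pi t)^2$ is low-pass with $\Omega=1$. All three are smooth.

Two numbers govern the recovery error. With suprema over nonzero real $\h\in\ell_1$, let
\[
K=\sup_{\h^-\text{ regular}}\frac{\|\h\|_1}{\|\g*\h\|_1},\qquad
M=\sup_{\h^+,\,\h^-\text{ regular}}\frac{\|\h\|_1}{\|\g*\h\|_1}.
\]

\begin{lem}\label{lem:link}
Consider \eqref{eq:model} with regular $\x$ and $\delta>0$. Every feasible point of \eqref{eq:cvx} is within $2K\delta$ of $\x$ in $\ell_1$. The supremum of $\|\hat\x-\x\|_1$ over signals, noise and solutions is at least $K\delta$. The minimax error over all estimators lies between $M\delta$ and $2M\delta$.
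\end{lem}

The first theorem gives the order of the error and the range of $\nu$.

\begin{thm}\label{th:order}
Let $g$ be a pulse on $\R$.
\begin{enumerate}
\item[(a)] For every $0<B<\Omega$ there are $C$ and $L_0$, depending only on $g$ and $B$, such that for all $r\ge1$, $\nu\ge r/B$ and $L\ge L_0$,
\begin{equation}\label{eq:main}
K\le\frac CL\left(\frac{e}{\sin(\pi B/L)}\right)^{2r}.
\end{equation}
\item[(b)] Fix $r$ and $\nu>r/\Omega$. As $L\to\infty$, $K=O(L^{2r-1})$ and $M=O(L^{2r-2})$. If $g$ is smooth, both orders are exact.
\item[(c)] If $g$ is low-pass and $\nu\le r/\Omega$, then $K=M=\infty$ for arbitrarily large $L$. If $\nu<r/\Omega$, this holds for all large $L$.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{B}, $\nu$ is treated as a constant that depends only on the kernel. The Fej\'er pulse is admissible there, so by (c) the main theorem of \cite{B} cannot hold with $\nu$ independent of $r$. The estimate given there for products of interpolating functions takes a $k$-dependent factor out of a sum whose terms have both signs. We use no result of \cite{B}.
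\end{rem}

We turn to the best constant. Let $A_-$ and $A_+$ be the lower and upper limits of $L^{1-2r}K$ as $L\to\infty$. Put $g_\nu(t)=\sum_{n\in\Z}g(t+n\nu)$ and
\[
E_p(\nu)=\nu^{1-1/p}\min_P\|P(d/dt)\,g_\nu\|_{L^p[0,\nu]},\qquad p=1,2,
\]
where $P$ runs over the real monic polynomials of degree $2r$. By symmetry $P$ can be taken even. We have $E_1\le E_2$, and Parseval's identity gives, with $R$ running over the same polynomials,
\begin{equation}\label{eq:E2}
E_2(\nu)^2=\min_R\sum_{k\in\Z}\hat g(k/\nu)^2R(2\pi k/\nu)^2 .
\end{equation}

\begin{thm}\label{th:const}
Let $g$ be a smooth pulse on $\R$, and let $r\ge1$ and $\nu>0$.
\begin{enumerate}
\item[(a)] $A_-\ge4^r/E_1(\nu)\ge4^r/E_2(\nu)$.
\item[(b)] If $g$ is the Gaussian, then $A_-=A_+=4^r/E_1(\nu)$.
\item[(c)] If $\hat g$ is non-negative and log-concave, there is $C$, depending only on $g$, such that for all $0<\eta\le1/r$,
\[
A_+\le C\eta^{-7}\sqrt{r(1+\nu)}\;\frac{4^r}{E_2(\nu/(1+\eta))}.
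\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
The following hold as $r\to\infty$.
\begin{enumerate}
\item[(a)] For the Gaussian and fixed $\nu>0$,
\[
A_\pm=(1+o(1))\sqrt{\frac\pi8}\;\frac{(\nu/\pi)^{2r}}{(2r)!}\,e^{2\pi^2r^2/\nu^2}.
\]
\item[(b)] For the Cauchy pulse and fixed $\nu>0$,
\[
A_\pm=r^{O(1)}\frac{(2/\gamma(\nu))^{2r}}{(2r)!},\qquad\gamma(\nu)=\frac\pi4\prod_{j\ge1}\tanh^2\frac{\pi j\nu}4 .
\]
\item[(c)] For the Fej\'er pulse and $\nu=\kappa r$ with fixed $\kappa>1$,
\[
A_\pm=r^{O(1)}\Big(\frac{b(\kappa)}2\Big)^{2r},\qquad b(\kappa)=\frac{4e\kappa}{\pi}\,\frac{(\kappa-1)^{(\kappa-1)/2}}{(\kappa+1)^{(\kappa+1)/2}}.
\]
\end{enumerate}
\end{cor}

\begin{rem}
The upper bounds in Theorem \ref{th:const} do not extend to all smooth pulses. Convolve the Gaussian with the indicator of $[-\frac12,\frac12]$. Then $g_1$ is constant, so $E_1(1)=0$. Since $K$ is non-increasing in $\nu$, part (a) gives $A_-=\infty$ for all $\nu\le1$. Yet $E_1(\nu)>0$ for irrational $\nu$.
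\end{rem}

In two dimensions, \cite{MC,B} assume that the support splits into $r$ separated sets. We only count points in cubes.

\begin{thm}\label{th:dim}
For every $d$ there is $c_d$ such that, for every pulse on $\R^d$ and fixed $r$ and $\nu>c_dr/\Omega$,
\[
K=O(L^{2r-d}),\qquad M=O(L^{2r-1-d}).
\]
If $g$ is smooth, both orders are exact. Theorem \ref{th:order}(c) holds in every dimension.
\end{thm}

These results compare with earlier work as follows.

\begin{itemize}
\item Relative to \cite{B}, the power of $L$ drops from $2r$ to the optimal $2r-d$. For the Gaussian and Cauchy pulses every $\nu>0$ is allowed. At fixed $\nu$, the best asymptotic constant grows like $e^{2\pi^2r^2/\nu^2}$ for the former and decays factorially for the latter.

\item The filters of \cite{MC,M} have unit gain. In that normalization the Fej\'er pulse amplifies noise by $LK$, and $\SRF=L/2$. Taking $B$ near $1$ in \eqref{eq:main} and using $(2e/\pi)^2<3$ gives
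\[
LK\le C(\kappa)\,3^r\,\SRF^{2r}\qquad\text{for }\nu\ge\kappa r,\quad\kappa>1,\quad L\ge L_0(\kappa).
\]
This passes to the periodic model of \cite{MC} by \eqref{eq:per} below. It also covers the ideal filter, since the Fej\'er filter is the ideal one followed by an $\ell_1$ contraction. Thus $1.87$ becomes any $\kappa>1$, and $17^rr^{2r}$ becomes $3^r$. Corollary \ref{cor}(c) gives the exact exponential trade-off for the $\ell_1$ error in our model: the amplification is asymptotically $r^{O(1)}(b(\kappa)\SRF)^{2r}$, and $b$ decreases from $2e/\pi$ to $4/\pi$.

\item Donoho \cite{D} placed the minimax exponent for Fourier data between $2r-1$ and $2r+1$. The value $2r-1$ has since been established for clustered configurations \cite{BDGY,LA}, recently in all dimensions \cite{DB}. Our bound on $M$ is the analogue for general pulses in $\ell_1$, uniformly in the number of spikes. Since $K/M$ has order $L$, the gap between $2r$ and $2r-1$ is a real loss of the convex program.
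\end{itemize}

\section{Proof of Theorem \ref{th:order}}\label{sec:order}

Truncation preserves regularity. Hence in upper bounds for $K$ and $M$ we may assume that $\h$ has finite support. We first justify the use of these two numbers.

\begin{proof}[Proof of Lemma \ref{lem:link}]
If $\tilde\x$ is feasible, then $\h=\tilde\x-\x$ has regular negative part and $\|\g*\h\|_1\le2\delta$. This gives the bound $2K\delta$. An estimator that returns a regular feasible point has error at most $2M\delta$. Conversely, if $\h^\pm$ are regular and $\|\g*\h\|_1\le2\delta$, then both are consistent with $\y=\g*(\h^++\h^-)/2$. Any estimator errs by at least $\|\h\|_1/2$ on one of them.

Now let $\h^-$ be regular and $\|\g*\h\|_1\le\delta$. We may assume $\h^\pm\neq0$, because sequences of one sign have the smallest possible ratio $1/\|\g\|_1$. Scale up the part with smaller mass to get $\h_1$ with zero sum. Then $\|\h_1\|_1\ge\|\h\|_1$ and
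\[
\|\g*\h_1\|_1\le\|\g*\h\|_1+\|\g\|_1\Big|\sum_k\h[k]\Big|\le2\delta .
\]
The sequences $\g*\h_1^\pm$ have the same mass $\mu$, and their pointwise maximum has mass at most $\mu+\delta$. Choose $\y$ above this maximum, with mass $\mu+\delta$. Then $\y$ is a valid measurement of $\x=\h_1^-$, and $\h_1^+$ is feasible. Every feasible point satisfies $\|\g\|_1\|\tilde\x\|_1\ge\mu$, so $\h_1^+$ solves \eqref{eq:cvx}. Its error is at least $\|\h\|_1$.
\end{proof}

The next lemma, valid in any dimension, lets us use band-limited functions as certificates.

\begin{lem}\label{lem:samp}
Let $B<\Omega$. Every $q\in\PW_B$ equals $g*c$ for a unique $c\in\PW_B$, and $\|c\|_\infty\le C\|q\|_\infty$. As $L\to\infty$,
\[
\Big|\sum_kq(k/L)\h[k]\Big|\le(1+o(1))L^{-d}\|c\|_\infty\|\g*\h\|_1\qquad(\h\in\ell_1).
\]
The constant $C$ and the $o(1)$ term depend only on $g$ and $B$.
\end{lem}

\begin{proof}
Fix $B<B'<\Omega$ and a real Schwartz function $f_0$ with spectrum in $[-B',B']^d$ and $\hat f_0=1$ near $[-B,B]^d$. Wiener's lemma gives $w_0\in L^1$ with $g*w_0=f_0$. The first claim follows with $c=w_0*q$.

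Write $f^L[k]=L^{-d}f(k/L)$ and $c_L[k]=c(k/L)$. For continuous $f,\tilde f$ that are $O((1+|t|)^{-d-1})$, dominated convergence gives
\[
\|f^L\|_1\to\|f\|_{L^1},\qquad\|f^L*\tilde f^L-(f*\tilde f)^L\|_1\to0 .
\]
If $f$ also has spectrum in $[-B',B']^d$ and $L>2B'$, Poisson summation gives $f^L*c_L=(f*c)_L$.

Choose a Schwartz function $w$ with $\|g*w-f_0\|_{L^1}<1/2$. For large $L$, the sequence $\mathbf u=\kd+g^L*w^L-f_0^L$ has a convolution inverse of norm at most $2$. Since $f_0^L*c_L=c_L$, we get $c_L=g^L*\mathbf v*c_L$, where $\mathbf v=\mathbf u^{-1}*w^L$ is bounded in $\ell_1$. Put $\mathbf e=(g*f_0)^L-g^L*f_0^L$, so that $\|\mathbf e\|_1\to0$. Then
\[
q_L=(g*f_0)^L*c_L=g^L*c_L+\mathbf e*c_L=g^L*(c_L+\mathbf e*\mathbf v*c_L).
\]
Pair this with $\h$ and use that $g$ is even.
\end{proof}

Our main construction uses the following case of the Ohsawa--Takegoshi theorem \cite{OT}. \emph{If $\psi$ is subharmonic on $\mathbb C$ and $\psi(0)>-\infty$, there is an entire $f$ with}
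\begin{equation}\label{eq:OT}
f(0)=1,\qquad\int_{\mathbb C}\frac{|f|^2e^{-\psi}}{(1+|z|^2)^{2}}\,dx\,dy\le Ce^{-\psi(0)},
\end{equation}
\emph{where $C$ is absolute.} We combine it with a Bergman kernel, following Demailly \cite{De}. For finite $Z\subset\R$ let $F_Z(t)=\prod_{\zeta\in Z}(t-\zeta)$. Also let $S(z)=\big(\frac{\sin(\pi z/2)}{\pi z/2}\big)^2$.

\begin{lem}\label{lem:transfer}
Let $p\not\equiv0$ be an even real trigonometric polynomial of period $\nu$ that vanishes to order at least $2r$ at $0$. Put
\[
m(y)=\max_{x\in\R}|p(x+iy)|,\qquad\varphi(t)=\Big(\frac{\max_{|x|\le|t|}|p(x)|}{m(0)}\Big)^{1/(2r)}.
\]
For every finite $(\nu,2r)$-regular $Z\subset\R$ and $0<\varepsilon\le1$, there is an entire function $q$, real on $\R$ and zero on $Z$, such that
\begin{align}
q(t)\sgn F_Z(t)&\ge m(0)\prod_{\zeta\in Z}\varphi(t-\zeta)\qquad(t\in\R),\label{eq:qlow}\\
|q(x+iy)|&\le C\varepsilon^{-4}\,m(|y|+\varepsilon)\,e^{2\pi\varepsilon|y|}.\label{eq:qup}
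\end{align}
The constant $C$ is absolute.
\end{lem}

\begin{proof}
The function $m$ is even, and it is non-decreasing on $[0,\infty)$ by the maximum principle.

\emph{Step 1: separated sets.} For a finite $T\subset\R$ with gaps at least $\nu$, define
\[
u_T(x+iy)=\max\{\log|p(x'+iy)|:|x'|\le\dist(x,T)\},
\]
where $\dist(x,\emptyset)=\infty$. We claim that $u_T$ is subharmonic. As $e^{u_T}$ is continuous, it suffices to find for each $z_0=x_0+iy_0$ a subharmonic function that lies below $u_T$ near $z_0$ and agrees with it at $z_0$.

Let $\rho=\dist(x_0,T)$. If the maximum at $z_0$ is attained at some $|x'|<\rho$, take $\log|p(z-x_0+x')|$. Otherwise it is attained only at $\pm\rho$, and periodicity forces $\rho\le\nu/2$. Take $\log|p(z-\tau)|$, where $\tau\in T$ is nearest to $x_0$. This agrees with $u_T$ at $z_0$, because $|p(x+iy)|$ is even in $x$. It lies below $u_T$ wherever $\tau$ is a nearest point. If $x_0$ has a second nearest point, that point is $\tau\pm\nu$ and gives the same function. This proves the claim.

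\emph{Step 2: the weight.} Order $Z$ and split it by index modulo $2r$ into sets $T_1,\dots,T_{2r}$ with gaps at least $\nu$. Let $U=\frac1{2r}\sum_iu_{T_i}$. Since $\varphi(t)=1$ for $|t|\ge\nu/2$,
\[
e^{U(t)}=m(0)\prod_{\zeta\in Z}\varphi(t-\zeta)\quad(t\in\R),\qquad e^{U(x+iy)}\le m(y).
\]
Near $\zeta\in Z$ we have $U(z)\le\log|z-\zeta|+O(1)$. So $\psi=U-\log|F_Z|$ is bounded above near $Z$ and extends to a subharmonic function on $\mathbb C$.

\emph{Step 3: the entire function.} Consider the Hilbert space of entire functions with $\|H\|^2=\int|H|^2e^{-\psi-2\pi\varepsilon|y|}dx\,dy<\infty$, and let $(H_j)$ be an orthonormal basis. The function
\[
\mathcal B(z)=\sum_j|H_j(z)|^2=\sup_{\|H\|\le1}|H(z)|^2
\]
is locally bounded, since $\psi$ is locally bounded above. Hence $G(z)=\sum_jH_j(z)\overline{H_j(\bar z)}$ is entire, equals $\mathcal B$ on $\R$, and satisfies $|G(z)|^2\le\mathcal B(z)\mathcal B(\bar z)$.

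For $t\in\R\setminus Z$, apply \eqref{eq:OT} in the variable $\varepsilon(z-t)$ and multiply the resulting function by $S(\varepsilon(z-t))$. Because $|S(z)|^2\le Ce^{2\pi|y|}(1+|z|^2)^{-2}$, this gives $H$ with $H(t)=1$ and $\|H\|^2\le C_1\varepsilon^{-2}e^{-\psi(t)}$. Thus $G(t)\ge\varepsilon^2e^{\psi(t)}/C_1$, and $q=C_1\varepsilon^{-2}F_ZG$ satisfies \eqref{eq:qlow}.

If $\|H\|\le1$, apply the mean value inequality to $|F_ZH^2|=|H|^2e^{-\psi}e^U$ on the disc of radius $\varepsilon$ about $z=x+iy$. This gives
\[
|F_Z(z)|\,\mathcal B(z)\le(\pi\varepsilon^2)^{-1}m(|y|+\varepsilon)\,e^{2\pi\varepsilon(|y|+\varepsilon)}.
\]
Using this at $z$ and at $\bar z$ proves \eqref{eq:qup}.
\end{proof}

Let $\h$ have finite support and regular negative part. Put $s[k]=-1$ if $\h[k]<0$ and $s[k]=1$ otherwise, and define
\[
Z(\h)=\{(k+\tfrac12)/L:s[k]\ne s[k+1]\}.
\]
This set lies in two translates of a $(\nu,r)$-regular set, so it is $(\nu,2r)$-regular. Also $\sgn F_{Z(\h)}(k/L)=s[k]$. At $t=k/L$, at most $2r$ factors in \eqref{eq:qlow} are less than $1$, and their arguments are distinct elements of $(\Z+\frac12)/L$. As $\varphi$ is even and non-decreasing in $|t|$, the function $q$ for $Z(\h)$ satisfies
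\begin{equation}\label{eq:pair}
\sum_kq(k/L)\h[k]\ge\|\h\|_1\,m(0)\prod_{j=1}^r\varphi\Big(\frac{j-1/2}L\Big)^2 .
\end{equation}

\emph{Part (a).} We may assume $\nu=r/B$ and $L\ge2B$. Take $p(t)=\sin^{2r}(\pi t/\nu)$ and fix $\varepsilon\le1$ with $B+2\varepsilon<\Omega$. Then $m(0)=1$ and $m(y)\le e^{2\pi B|y|}$. By \eqref{eq:qup} and the Paley--Wiener theorem, $q\in\PW_{B+\varepsilon}$ and $\|q\|_\infty\le C$, with $C$ independent of $r$. Concavity of the sine and of the logarithm gives
\[
\varphi\Big(\frac{j-1/2}L\Big)\ge\frac{j-1/2}r\sin\frac{\pi B}L,\qquad
\sum_{j=1}^r\log\frac{j-1/2}r\ge\int_0^r\log\frac tr\,dt=-r .
\]
Now \eqref{eq:pair} and Lemma \ref{lem:samp} give \eqref{eq:main}.

\emph{Part (b).} The bound on $K$ is part (a) with $B=r/\nu$. For $M$, use the same $p$ and $\varepsilon$ with the $(\nu,2r)$-regular set $Z=\{k/L:\h[k]\ne0\}$. By \eqref{eq:qlow},
\[
|q'(\zeta)|\ge(\pi/\nu)\,\varphi(1/L)^{2r-1}\ge L^{1-2r}/C\qquad(\zeta\in Z).
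\]
The function
\[
q_*(t)=\sum_{\zeta\in Z}\sgn\h[L\zeta]\,\frac{q(t)}{q'(\zeta)(t-\zeta)}\,S(\varepsilon(t-\zeta))
\]
lies in $\PW_{B+2\varepsilon}$ and interpolates the signs of $\h$. Bernstein's inequality gives $|q(t)/(t-\zeta)|\le\|q'\|_\infty\le C$, and regularity gives $\sum_\zeta S(\varepsilon(t-\zeta))\le C$. So $\|q_*\|_\infty\le CL^{2r-1}$, and Lemma \ref{lem:samp} yields $M=O(L^{2r-2})$.

The remaining arguments work in any dimension. As in \cite{D,MC}, the lower bounds come from finite differences. Let $\Delta$ be the forward difference in the first coordinate. For smooth $g$ we have $\|\g*\Delta^n\kd\|_1=O(L^{d-n})$, while $\|\Delta^n\kd\|_1=2^n$. The sequence $\Delta^{2r}\kd$ has $r$ negative entries, and $\Delta^{2r-1}\kd$ has $r$ entries of each sign. Hence $K\ge L^{2r-d}/C$ and $M\ge L^{2r-1-d}/C$.

\emph{Part (c).} Let $D=\lceil\nu L\rceil$. For $\mathbf f\in\ell_1$, let $\|\mathbf f\|_{\rm per}$ be the $\ell_1$ norm of $\sum_{j\in\Z}\mathbf f[\cdot-jDe_1]$ over one period. Then
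\begin{equation}\label{eq:per}
\lim_{n\to\infty}\frac1n\Big\|\sum_{j=1}^n\mathbf f[\cdot-jDe_1]\Big\|_1=\|\mathbf f\|_{\rm per}.
\end{equation}
This is clear for finite support, and follows in general by approximation.

Suppose $D\le rL/\Omega$. This holds when $\nu L$ is an integer, and for all large $L$ when $\nu<r/\Omega$. Let $\h_0$, placed on the first axis, be the coefficient sequence of $\prod_{|j|<r}(w-e^{2\pi ij/D})$. For large $D$ this real polynomial is close to $(w-1)^{2r-1}$, so $\h_0$ has $r$ entries of each sign. Sums of its translates by multiples of $De_1$ therefore have regular positive and negative parts.

Consider frequencies $\theta$ with $\theta_1=j/D$. The Fourier transform of $\h_0$ vanishes there for $|j|<r$. That of $\g$ equals $L^d\sum_n\hat g(L(\theta+n))$ and vanishes for $r\le j\le D-r$. Thus $\|\g*\h_0\|_{\rm per}=0$, and \eqref{eq:per} gives $K\ge M=\infty$. \hfill$\square$

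\section{Proof of Theorem \ref{th:const}}

\subsection{The lower bound}

Let $P$ attain $E_1(\nu)$ and put $\h_0=P(L\Delta)\kd$. Then $L^{-2r}\h_0\to\Delta^{2r}\kd$. So for large $L$ the sequence $\h_0$ has $r$ negative entries, and $\|\h_0\|_1\sim4^rL^{2r}$. The sequence $\g*\h_0$ samples a combination of difference quotients of $g$. This combination converges locally uniformly to $P(d/dt)g$ and is uniformly $O((1+|t|)^{-2})$. Since $D/L\to\nu$, we get $L^{-1}\|\g*\h_0\|_{\rm per}\to E_1(\nu)$. By \eqref{eq:per}, $K\ge\|\h_0\|_1/\|\g*\h_0\|_{\rm per}$, which proves (a).

\subsection{The Gaussian}

For finite $Z\subset\R$, let $\Gamma_Z(t)$ be the distance in $L^1(\R)$ from $g(t-\cdot)$ to the span of $\{g(\zeta-\cdot):\zeta\in Z\}$. Adding points to $Z$ cannot increase it.

Since $g(\zeta-x)=g(\zeta)g(x)e^{\zeta x}$, Descartes' rule of signs applies to translates of $g$. A nonzero combination of $n+1$ translates has at most $n$ real zeros, counted with multiplicity. If it has $n$, its coefficients strictly alternate in sign. The next lemma is classical in substance, and its second half is the comparison argument of Smith \cite{Sm}.

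\begin{lem}\label{lem:cheb}
There is $c$ with $|c|=1$ such that $(g*c)(t)=\Gamma_Z(t)\sgn F_Z(t)$ for all $t$. Moreover, $\Gamma_Z(t)$ does not increase if a point of $Z$ moves towards $t$ without meeting $t$ or another point of $Z$.
\end{lem}

\begin{proof}
Let $n=|Z|$. The Hobby--Rice theorem \cite{HR} states that any $n$ integrable functions are orthogonal to some $c=\pm1$ with at most $n$ sign changes. Apply it to the translates $g(\zeta-\cdot)$, and normalize $c=1$ near $+\infty$. If $c$ had $n'<n$ sign changes, a combination of $n'+1$ of the translates would change sign exactly there, contradicting orthogonality. So $c$ changes sign at exactly $n$ points $\tau_i$.

For $t\notin Z$, let $f=g(t-\cdot)-\sum_\zeta a_\zeta g(\zeta-\cdot)$ vanish at all $\tau_i$. It changes sign exactly there, and its coefficients alternate. Hence its sign near $+\infty$ is $\sgn F_Z(t)$, and
\[
(g*c)(t)=\int cf=\|f\|_{L^1}\sgn F_Z(t).
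\]
Orthogonality gives $|(g*c)(t)|\le\Gamma_Z(t)\le\|f\|_{L^1}$, so equality holds throughout.

Now move $\zeta$ to $\tilde\zeta$, and let $\tilde f$ be the analogous combination for the new set, vanishing at the same $\tau_i$. By alternation, $\tilde f$ has the same sign as $f$ everywhere. The difference $f-\tilde f$ combines the $n+1$ translates indexed by $Z\cup\{\tilde\zeta\}$ and vanishes at all $\tau_i$, so its coefficients alternate too. It shares with $f$ its coefficient at $\zeta$, and it has the same nodes on the side of $\zeta$ away from $t$. Hence it has the sign of $f$ at that end of $\R$, and therefore everywhere. Thus $|\tilde f|\le|f|$, which proves the second claim.
\end{proof}

\begin{lem}\label{lem:local}
For each $0<\theta<1$ there is $0<a<\nu/4$ with the following property. Suppose $|\nu'-\nu|\le a$, the finite set $Z$ is $(\nu',2r)$-regular, and $\zeta_1<\dots<\zeta_{2r}$ are points of $Z$ within distance $a$ of $t$. Then
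\[
\Gamma_Z(t)\ge\frac{\theta E_1(\nu)}{(2r)!}\prod_{j=1}^{2r}|t-\zeta_j| .
\]
\end{lem}

\begin{proof}
We may take $t=0\notin Z$. Since $2a<\nu'$, the given points are consecutive in $Z$. Extend their numbering to all of $Z$. By regularity, $\zeta_j+n\nu'$ lies between $0$ and $\zeta_{j+2rn}$ for $n\ne0$. Move each $\zeta_{j+2rn}$ to $\zeta_j+n\nu'$, starting with the points nearest to $0$. By Lemma \ref{lem:cheb} this does not increase $\Gamma_Z(0)$. Periodization is an $L^1$ contraction, so $\Gamma_Z(0)$ is at least the distance in $L^1[0,\nu']$ from $g_{\nu'}$ to the span of the $g_{\nu'}(\zeta_j-\cdot)$, $1\le j\le 2r$.

Take divided differences of $\zeta\mapsto g_{\nu'}(\zeta-\cdot)$. By Newton's formula, that distance equals $\prod_j|\zeta_j|$ times the distance from $[\zeta_1,\dots,\zeta_{2r},0]$ to the span of $[\zeta_1,\dots,\zeta_j]$, $1\le j\le2r$. As $a\to0$, a divided difference of order $j$ tends uniformly on $[0,2\nu]$ to $(-1)^jg_\nu^{(j)}/j!$. These limits are linearly independent, so the last distance tends to $E_1(\nu)/(2r)!>0$.
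\end{proof}

To reach the exact constant, the zeros inside a cluster must be placed optimally.

\begin{lem}\label{lem:margin}
Let $\mathcal N$ consist of $r$ integers, no two of them adjacent. There is a real monic polynomial $Q$ of degree $2r$ with $Q\le-(2r)!/4^r$ on $\mathcal N$ and $Q\ge(2r)!/4^r$ on $\Z\setminus\mathcal N$.
\end{lem}

\begin{proof}
Put $\mu=(2r)!/4^r$. We first meet the constraints in $I=[\min\mathcal N-1,\max\mathcal N+1]$. By Helly's theorem in $\R^{2r}$, it suffices to treat any $2r+1$ integers $k_0<\dots<k_{2r}$, with required signs $s_i$. Numbers $v_i$ are the values at $k_i$ of a monic polynomial of degree $2r$ exactly when $\sum_i\lambda_iv_i=1$, where $\lambda_i=\prod_{j\ne i}(k_i-k_j)^{-1}$. For $v_i=s_i\mu$,
\[
\sum_i\lambda_iv_i\le\mu\sum_i\frac1{i!\,(2r-i)!}=1 .
\]
At most $r$ signs are negative, so $s_i=1$ for some even $i$. For this index $\lambda_i>0$, and increasing $v_i$ gives equality.

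The resulting $Q$ has a zero in each of the $2r$ intervals $(k-1,k)$ and $(k,k+1)$ with $k\in\mathcal N$. It therefore increases away from $I$, and the remaining constraints follow.
\end{proof}

We also need a rough bound. Let $Z$ be $(\nu/2,2r)$-regular and apply Lemma \ref{lem:transfer} with $p(t)=\sin^{2r}(2\pi t/\nu)$ and $\varepsilon=1$. By Lemma \ref{lem:samp}, $q=g*c$ with $\|c\|_\infty\le C$. As $q$ vanishes on $Z$, we have $|q|\le C\Gamma_Z$. Hence, with $c_0=c_0(r,\nu)>0$,
\begin{equation}\label{eq:rough}
\Gamma_Z(t)\ge c_0\prod_{\zeta\in Z}\min\{1,4|t-\zeta|/\nu\}.
\end{equation}
At most $2r$ of these factors are less than $1$.

We now prove (b). Fix $\theta$ and $a$ as in Lemma \ref{lem:local}, and fix $W$ with $c_0W(2/\nu)^{2r}\ge4^{-r}E_1(\nu)$. Let $L$ be large in terms of these constants, and let $\h$ have finite support and regular negative part. Call $2r$ points of $Z(\h)$ a \emph{block} if their diameter is at most $W/L$. By regularity, blocks are disjoint and consist of consecutive points. A block separates $2r+1$ runs of alternating sign, of which at most $r$ can be negative. The negative runs are thus the $r$ odd-numbered ones (counting from $0$), and each is a single point. So the block is $\{(k\pm\frac12)/L:k\in\mathcal N\}$ with $\mathcal N$ as in Lemma \ref{lem:margin}.

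Replace each block by the zeros of its polynomial $Q(Lt)$, and call the new set $Z$. Every point stays in its open grid interval. Hence $\sgn F_Z(k/L)=s[k]$, and $Z$ is $(\nu-1/L,2r)$-regular. We claim that
\begin{equation}\label{eq:gamma}
\Gamma_Z(k/L)\ge\theta E_1(\nu)\,4^{-r}L^{-2r}\qquad(k\in\Z).
\end{equation}
If a whole modified block lies within distance $a$ of $k/L$, this follows from Lemmas \ref{lem:local} and \ref{lem:margin}. Otherwise, the points of $Z$ within distance $a/2$ of $k/L$ belong to no block, and each is at least $1/(2L)$ away. If there are fewer than $2r$ of them, \eqref{eq:rough} gives $\Gamma_Z(k/L)\ge L^{1-2r}/C$. If there are $2r$, one of them is more than $W/(2L)$ away, and \eqref{eq:rough} gives $\Gamma_Z(k/L)\ge c_0W(2/(\nu L))^{2r}$. This proves \eqref{eq:gamma}.

Let $f=\sum_k\h[k]g(\cdot-k/L)$, and take $c$ from Lemma \ref{lem:cheb}. Then
\[
\theta E_1(\nu)4^{-r}L^{-2r}\|\h\|_1\le\int cf\le\|f\|_{L^1}\le L^{-1}\|\g*\h\|_1+L^{-1}\|f'\|_{L^1},
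\]
where the last step compares an integral with its Riemann sum. The Landau--Kolmogorov inequality in $L^1$ gives
\[
\|f'\|_{L^1}\le C\big(L^{1/2}\|f\|_{L^1}+L^{-2r}\|f^{(4r+1)}\|_{L^1}\big),
\]
and $\|f^{(4r+1)}\|_{L^1}\le C\|\h\|_1$. Therefore
\[
\|f\|_{L^1}\le(1+o(1))L^{-1}\|\g*\h\|_1+O(L^{-2r-1})\|\h\|_1,
\]
uniformly in $\h$. We obtain $A_+\le4^r/(\theta E_1(\nu))$. Letting $\theta\to1$ and using (a) proves (b).

\subsection{Log-concave spectra}

Normalize $\hat g(0)=1$ and write $\hat g=e^{-V}$. Then $V:\R\to[0,\infty]$ is even, convex and lower semicontinuous, with $V(0)=0$. Also $V(\xi)\ge\alpha|\xi|-C$ for some $\alpha>0$. Fix $0<c_1\le\min\{1,\alpha/(12\pi)\}$ with $V(35c_1)\le1$, and set
\[
\lambda=1+\eta,\qquad\mu=1+\eta/2,\qquad\varepsilon=c_1\eta .
\]
In this subsection constants depend only on $g$. We may assume $E_2(\nu/\lambda)>0$.

\emph{The periodic certificate.} Let $w_k=\hat g(\lambda k/\nu)$ and $\omega_k=2\pi\lambda k/\nu$. Truncate the sum \eqref{eq:E2} for $E_2(\nu/\lambda)$ to $|k|\le J$, and let $E^2$ be the new minimum. The truncated Gram matrices converge, so we can fix $J$ with $E\ge E_2(\nu/\lambda)/2$. The minimizer $R$ is even and orthogonal to all polynomials of lower degree. Define
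\[
p(z)=E^{-1}\sum_{|k|\le J}w_k^2R(\omega_k)e^{2\pi ikz/\nu},
\]
a periodic relative of the vanishing-derivative certificate of \cite{DDP}. By orthogonality, $p$ vanishes to order $2r$ at $0$, and $|p^{(2r)}(0)|=\lambda^{-2r}E\ge e^{-2}E$. As $L\to\infty$,
\begin{equation}\label{eq:lcmargin}
L^{2r}m(0)\prod_{j=1}^r\varphi\Big(\frac{j-1/2}L\Big)^2\longrightarrow|p^{(2r)}(0)|\binom{2r}r16^{-r}\ge\frac{e^{-2}E}{2\sqrt r\,4^r}.
\end{equation}

Cauchy--Schwarz gives $m(y)^2\le\sum_kw_k^2e^{4\pi|ky|/\nu}$. By convexity, $V(\lambda\xi)\ge V(\mu\xi)+\eta V(\xi)/3$. The choice of $c_1$ gives $2\pi\varepsilon\xi-\eta V(\xi)/3\le C-\alpha\eta\xi/6$ for $\xi\ge0$. Summing a geometric series, we obtain for $y\ge0$
\begin{equation}\label{eq:mgrowth}
m(y+\varepsilon)\le C\sqrt{(1+\nu)/\eta}\;\exp\sup_{\xi\ge0}\{2\pi\xi y-V(\mu\xi)\}.
\end{equation}

Let $q$ be given by Lemma \ref{lem:transfer} for $Z(\h)$. The frequencies of $p$ are less than $\Omega/\lambda$ in modulus, and $c_1\le\Omega/2$. So $q\in\PW_B$ for some $B<\Omega$ that does not depend on $L$ or $\h$. Write $q=g*c$ as in Lemma \ref{lem:samp}. By that lemma, \eqref{eq:pair} and \eqref{eq:lcmargin}, it remains to prove
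\begin{equation}\label{eq:cbound}
\|c\|_\infty\le C\eta^{-7}\sqrt{1+\nu}.
\end{equation}

\emph{Deconvolution.} Fix a smooth $\chi$ supported in $[-1,1]$ with $\sum_j\chi(\xi-j)=1$. Write $q$ as the finite sum of the functions $q_j$ with $\hat q_j=\chi(\xi/\varepsilon-j)\hat q$. Then $q_j$ is the convolution of $q$ with $\varepsilon\check\chi(\varepsilon t)e^{2\pi ij\varepsilon t}$, and $|\check\chi(z)|\le Ce^{2\pi|\operatorname{Im}z|}(1+|z|)^{-2}$. Shifting the contour by $\pm iy$ and using \eqref{eq:qup} gives, for every $y\ge0$,
\[
\|q_j\|_\infty\le C\varepsilon^{-4}m(y+\varepsilon)\,e^{-2\pi(|j|-2)\varepsilon y}.
\]
Insert \eqref{eq:mgrowth} and take the infimum over $y$. Legendre duality yields
\[
\|q_j\|_\infty\le Xe^{-V(\mu(|j|-2)_+\varepsilon)},\qquad X=C\eta^{-9/2}\sqrt{1+\nu}.
\]

Put $\xi_j=(|j|+3)\varepsilon$, and suppose $\xi_j<\Omega$. On $[(j-2)\varepsilon,(j+2)\varepsilon]$, the convex function $1/\hat g=e^V$ is at most $e^{V(\xi_j)}$ and has Lipschitz constant at most $e^{V(\xi_j)}/\varepsilon$. Multiply it by a smooth cutoff supported in this interval and equal to $1$ near the spectrum of $q_j$. By rescaling and the inequality $\|\check f\|_{L^1}\le C(\|f\|_{L^2}+\|f'\|_{L^2})$, the product is the Fourier transform of a function with $L^1$ norm at most $Ce^{V(\xi_j)}$. Convolving that function with $q_j$ gives $c^{(j)}$ with
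\[
g*c^{(j)}=q_j,\qquad\|c^{(j)}\|_\infty\le Ce^{V(\xi_j)}\|q_j\|_\infty .
\]

If $|j|<32/\eta$, then $\xi_j\le35c_1<\Omega$ and $\|c^{(j)}\|_\infty\le CX$. If $|j|\ge32/\eta$, then $\mu(|j|-2)\varepsilon\ge(1+\eta/4)\xi_j$. In that case $q_j=0$ when $\xi_j\ge\Omega$. When $\xi_j<\Omega$, convexity gives
\[
\|c^{(j)}\|_\infty\le CXe^{-\eta V(\xi_j)/4}\le CXe^{-\alpha\eta\varepsilon|j|/4}.
\]
By uniqueness $c=\sum_jc^{(j)}$, so $\|c\|_\infty\le CX\eta^{-2}$. This proves \eqref{eq:cbound} and part (c). \hfill$\square$

\section{Proof of Corollary \ref{cor}}

\emph{Gaussian.} Let $w_k=\hat g(k/\nu)=\sqrt{2\pi}\,e^{-\beta k^2}$, where $\beta=2\pi^2/\nu^2$. Then $E_1(\nu)=(2\pi/\nu)^{2r}\min_RI(R)$, where $R$ is even and monic of degree $2r$ and
\[
I(R)=\int_0^1\Big|\sum_kw_kR(k)e^{2\pi ikt}\Big|\,dt .
\]
By Theorem \ref{th:const}(b), it suffices to show $\min I\sim\frac2\pi(2r)!\,w_r$.

The polynomial $R(k)=\prod_{j=0}^{r-1}(k^2-j^2)$ vanishes for $|k|<r$, and $R(r)=(2r)!/2$. For $k\ge r$, successive terms $w_kR(k)$ have ratio at most $4re^{-2\beta r}=o(1)$. Thus $I(R)\sim\frac4\pi w_rR(r)$, which gives the upper bound.

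For any $R$ we have $|R(k)|\le I/w_k$. Combine the identity
\[
(2r)!=\sum_{|k|\le r}(-1)^{r-k}\binom{2r}{r-k}R(k)
\]
with the bound $\binom{2r}jw_r/w_{r-j}\le(2re^{-\beta r})^j$ for $1\le j\le r$. This gives $(2r)!\,w_r=2w_rR(r)+o(I)$. For $|k|\ge3r$, Lagrange interpolation at $-r,\dots,r$ gives
\[
|R(k)|\le\frac{(4|k|)^{2r}}{(2r)!}\,\frac I{w_r}\le e^{4|k|}\frac I{w_r},
\]
so $\sum_{|k|\ge3r}w_k|R(k)|=o(I)$. Integrating against $\sgn\cos2\pi rt$ now gives $I\ge\frac4\pi w_rR(r)-o(I)$. All error terms are uniform in $R$, and the lower bound follows.

For the other two pulses $\hat g$ is log-concave. We apply Theorem \ref{th:const}(a),(c) with $\eta=1/r$, so we only need $E_2$ at $\nu$ and at $\nu/(1+1/r)$.

\emph{Cauchy.} Let $\mathsf k$ and $\mathsf K$ be the elliptic modulus and complete elliptic integral for the nome $\mathsf q=e^{-4\pi/\nu}$. Consider the probability measure with mass $\frac{\pi}{\mathsf K}\frac{\mathsf q^{|j|}}{1+\mathsf q^{2|j|}}$ at $j\pi/\mathsf K$, $j\in\Z$. Its monic orthogonal polynomial of degree $2r$ has norm $(2r)!\,\mathsf k^r$ (Stieltjes; Carlitz \cite{Ca}). These masses are comparable to $\hat g(j/\nu)^2=\pi^2\mathsf q^{|j|}$. After rescaling the nodes, $E_2(\nu)$ is therefore comparable to $(2r)!\,(2\mathsf K\sqrt{\mathsf k}/\nu)^{2r}$, uniformly in $r$ and locally uniformly in $\nu$. Jacobi's identities for the theta constants give
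\[
\frac{2\mathsf K\sqrt{\mathsf k}}\nu=\frac\pi{2\nu}\vartheta_2(e^{-2\pi/\nu})^2=\frac\pi4\vartheta_4(e^{-\pi\nu/2})^2=\gamma(\nu).
\]
As $\gamma$ is smooth and positive, replacing $\nu$ by $\nu/(1+1/r)$ changes $\gamma^{2r}$ by a bounded factor.

\emph{Fej\'er.} Let $\nu'=\kappa r+O(1)$. The weights $\hat g(k/\nu')=(1-|k|/\nu')_+$ are at most $1$, vanish for $|k|\ge\nu'$, and are at least $1/\nu'$ for $|k|\le\nu'-1$. On $m>n$ consecutive integers, the minimum of $\sum R(k)^2$ over monic $R$ of degree $n$ is \cite[\S2.8]{Sz}
\[
\frac{(n!)^4}{(2n)!\,(2n+1)!}\cdot\frac{(m+n)!}{(m-n-1)!}.
\]
With $n=2r$ and $m=2\kappa r+O(1)$, Stirling's formula gives
\[
E_2(\nu')=r^{O(1)}\left(\frac{\pi(\kappa+1)^{(\kappa+1)/2}}{e\kappa(\kappa-1)^{(\kappa-1)/2}}\right)^{2r}=r^{O(1)}\Big(\frac4{b(\kappa)}\Big)^{2r},
\]
as required. \hfill$\square$

\section{Proof of Theorem \ref{th:dim}}\label{sec:dim}

The lower bounds and the low-pass statement were proved for all $d$ in Section \ref{sec:order}. For the upper bounds we use products of interpolating functions, an idea of \cite{MC}. The factors come from a perturbation argument like those in \cite{CF,BDF}.

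\begin{lem}\label{lem:sep}
There are $\Lambda$ and $C$, depending only on $d$, such that the following holds for every finite $T\subset\R^d$ with mutual distances at least $\Lambda$. Any real data $v$ on $T$ are interpolated by some $\mathcal Iv\in\PW_1$ with $\|\mathcal Iv\|_\infty\le C\|v\|_\infty$. There are also $H_0,\dots,H_d\in\PW_1$, bounded by $C$ and zero on $T$, with
\[
\max_l|H_l(x)|\ge\tfrac14\min\{1,\dist(x,T)\}.
\]
\end{lem}

\begin{proof}
If $T$ is empty, take $H_l=1$. Otherwise fix a Schwartz function $\phi\in\PW_1$ with $\phi(0)=1$. Below, $o(1)$ refers to $\Lambda\to\infty$ and is uniform in $T$ and $x$. The matrix $(\phi(t-t'))_{t,t'\in T}$ is within $o(1)$ of the identity as an operator on $\ell_\infty$. So we can interpolate by $\mathcal Iv=\sum_ta_t\phi(\cdot-t)$ with $\|a-v\|_\infty=o(1)\|v\|_\infty$.

Put $H_0=1-\mathcal I1$. For $l\ge1$ put $G_l(x)=\sum_t(x_l-t_l)\phi(x-t)$ and $H_l=G_l-\mathcal I(G_l|_T)$. If $t\in T$ is nearest to $x$, all other points of $T$ are at least $\Lambda/2$ from $x$. Hence
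\[
H_0(x)=1-\phi(x-t)+o(1),\qquad H_l(x)=(x_l-t_l)\phi(x-t)+o(1).
\]
The error terms vanish at $t$ and have gradient $o(1)$, so they are $o(1)\min\{1,|x-t|\}$. Finally, $\max\{|1-\phi(u)|,|u||\phi(u)|\}\ge\frac12\min\{1,|u|\}$.
\end{proof}

In a finite $(\nu,n)$-regular set, each point has at most $n-1$ others at distance less than $\nu/2$. Greedy coloring therefore splits the set into $n$ classes $T_i$, each with mutual distances at least $\nu/2$. Let $B=2\Lambda/\nu$ and $c_d=4\Lambda$, so that $2rB<\Omega$. Rescaling Lemma \ref{lem:sep} gives bounded functions $H_{i,l}\in\PW_B$ that vanish on $T_i$. For $L\ge B$, they satisfy $\max_l|H_{i,l}(k/L)|\ge B/(4L)$ whenever $k/L\notin T_i$.

For $K$, split $\{k/L:\h[k]<0\}$ into $r$ classes and put
\[
q=\prod_{i=1}^r\sum_{l=0}^dH_{i,l}^2-\rho,\qquad\rho=\frac12\Big(\frac B{4L}\Big)^{2r}.
\]
Then $q\in\PW_{2rB}$ and $\|q\|_\infty\le C$. Also $q(k/L)=-\rho$ where $\h[k]<0$, and $q(k/L)\ge\rho$ elsewhere. Lemma \ref{lem:samp} gives $K=O(L^{2r-d})$.

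For $M$, split $\{k/L:\h[k]\ne0\}$ into $2r$ classes. For $t\in T_i$, choose a tuple $l(t)=(l_j)_{j\ne i}$ with $|H_{j,l_j}(t)|\ge B/(4L)$ for all $j\ne i$. Write $\Pi_{i,l}=\prod_{j\ne i}H_{j,l_j}$. Let $f_{i,l}\in\PW_B$ interpolate $\sgn\h[Lt]/\Pi_{i,l}(t)$ at the points $t\in T_i$ with $l(t)=l$, and $0$ at the other points of $T_i$. Then $q=\sum_{i,l}f_{i,l}\Pi_{i,l}$ lies in $\PW_{2rB}$, interpolates the signs of $\h$, and satisfies $\|q\|_\infty=O(L^{2r-1})$. Lemma \ref{lem:samp} gives $M=O(L^{2r-1-d})$. \hfill$\square$

\section{Conclusions}\label{sec:concl}

For smooth pulses, the worst-case error of \eqref{eq:cvx} has order $L^{2r-d}\delta$, and the minimax error is smaller by exactly one factor of $L$. In one dimension this holds whenever the spike density $r/\nu$ is below the cutoff $\Omega$, and for low-pass pulses that condition is necessary.

Three questions remain. First, we have the exact limit of $L^{1-2r}K$ only for the Gaussian, and a power of $r$ is undetermined for the Cauchy and Fej\'er pulses. Second, we do not know the best $c_d$ for $d\ge2$. Third, our minimax estimator imposes the non-convex regularity constraint, and we do not know whether an efficient algorithm attains the same rate.

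\end{document}
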